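\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}_n}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spans}{span}

\begin{document}
\title{A Short Proof of Finite-Time Consensus for Directed Networks of Dynamic Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Wang
and Xiao that a fractional-power protocol, with a separate exponent
for each agent, achieves consensus in finite time on every weighted
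directed graph with a spanning tree. A minimum principle shows that,
on any graph, the speed of each agent at time $t$ is at most a
constant times the initial diameter of the states divided by $t$. With
a spanning tree, the diameter is then halved over successive intervals
whose lengths decrease geometrically. The proof uses no energy
function, no spectral theory and no decomposition of the graph, and it
gives one bound on the convergence time for all such graphs.
\end{abstract}

\section{Introduction}

In a consensus problem, a group of agents must agree on a common value
while each of them observes only its neighbors. Such problems underlie
many tasks in cooperative control. In \cite{OM}, Olfati-Saber and
Murray analyzed the linear protocol in which each agent moves with a
weighted sum of the relative states of its neighbors. In \cite{RB},
Ren and Beard identified a directed spanning tree as the condition for
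this protocol to converge on a fixed graph. The convergence is only
asymptotic. In \cite{Cortes}, Cort\'es obtained agreement in finite
time on undirected graphs by discontinuous feedback.

Wang and Xiao \cite{WX} showed that continuous feedback suffices under
the spanning tree condition alone. In their first protocol, agent $i$
raises the linear feedback to a signed power $\alpha_i\in(0,1)$, and
their main result \cite[Theorem~1]{WX} asserts finite-time consensus
for all choices of the exponents. The proof has three stages. For a
strongly connected graph, a Lyapunov function is built from a
Perron--Frobenius eigenvector, and its derivative is estimated through
a symmetrized Laplacian and inequalities between sums of unequal
powers. A second Lyapunov function treats a strongly connected group
that follows a leader. An induction over the strongly connected
components completes the argument. In \cite{Shang}, Shang carried
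these three stages over to more general nonlinearities. When all
agents use the same nonlinearity, one may instead prove asymptotic
stability and invoke the homogeneity theorem of Bhat and Bernstein
\cite{BB}, as G\'omez-Guti\'errez et al.\ do in \cite{GG}. With
unequal exponents, however, the system is in general not homogeneous.

The purpose of this paper is to prove the full theorem by a simpler
argument, which treats all graphs and all exponents at once. It rests
on two facts. First, on any graph, the agents must slow down like
$1/t$. Second, on a graph with a spanning tree, slow agents are close
to agreement. The first fact takes one differentiation, and the second
needs only the kernel of the Laplacian.

The idea behind the first fact comes from nonlinear diffusion.
Nonnegative solutions of $w_t=\Delta w^{\alpha}$, $0<\alpha<1$,
satisfy $(1-\alpha)tw_t\leq w$, an estimate that goes back to Aronson
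and B\'enilan \cite{AB} and to B\'enilan and Crandall \cite{BC}. A
classical proof applies the maximum principle to $w-(1-\alpha)tw_t$
(see \cite[Section~3]{BF}), and we borrow this auxiliary function.
Crandall and Pierre \cite{CP} treated nonhomogeneous nonlinearities,
and Kr\"ass and Zacher \cite{KZ} proved related estimates on graphs,
for exponents larger than one, under a curvature condition. The
halving argument that finishes our proof is a standard iteration in
the manner of De Giorgi and Stampacchia \cite{St}. Our contribution is
to observe that the estimate holds for the consensus protocol with
directed edges and unequal exponents, and that it can replace the
whole Lyapunov analysis. We are not aware of an earlier proof along
these lines.

Section II contains the one fact about graphs that we need. Section
III describes the system and the minimum principle. Section IV proves
the speed estimate and the theorem, Section V gives two examples, and
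Section VI concludes.

\section{Preliminaries}

Let $n\geq2$ and $\I=\{1,\dots,n\}$, and let
$\A=[a_{ij}]\in\R^{n\times n}$ have nonnegative entries and zero
diagonal. The weighted directed graph $\G(\A)$ has vertex set $\I$ and
an edge from $j$ to $i$ exactly when $a_{ij}>0$. In that case $j$ is a
{\it neighbor} of $i$. The graph {\it has a spanning tree} if some
vertex, called a {\it root}, has a directed path to every other
vertex. The {\it Laplacian} $L$ is given by
$(L\bxi)_i=\sum_j a_{ij}(\xi_i-\xi_j)$.

{\it Notations:} We write $\one=[1,\dots,1]^T$ and
$\|\bxi\|_\infty=\max_i|\xi_i|$. The {\it diameter} of $\bxi\in\R^n$
is $D(\bxi)=\max_i\xi_i-\min_i\xi_i$.

The following lemma restates the well-known description of the kernel
of $L$.

\begin{lemma}[cf.\ \cite{RB}]\label{lem:graph}
If $\G(\A)$ has a spanning tree, then $\ker L=\spans(\one)$, and there
is a constant $C>0$ such that
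\begin{equation}\label{eq:graph}
D(\bxi)\leq C\|L\bxi\|_\infty\qquad\text{for all }\bxi\in\R^n.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Clearly $L\one=0$. Let $L\bxi=0$ and let $\xi_i$ be a largest entry.
The terms of $\sum_j a_{ij}(\xi_i-\xi_j)=0$ are nonnegative, so every
neighbor of $i$ also carries the largest entry. Following a path
backwards from $i$ to a fixed root, we find that the root carries the
largest entry. By symmetry it also carries the smallest, so
$\bxi\in\spans(\one)$. Hence $D(\bxi)$ and $\|L\bxi\|_\infty$ are both
norms on the finite-dimensional space $\R^n/\spans(\one)$, and
\eqref{eq:graph} follows.
\end{IEEEproof}

\section{Problem Formulation}

Agent $i$ has a state $x_i\in\R$ and an exponent $\alpha_i\in(0,1)$.
Under the protocol of \cite[Theorem~1]{WX}, the states obey
\begin{equation}\label{eq:sys}
\dot x_i=u_i=\sign(y_i)|y_i|^{\alpha_i},\qquad
y_i=\sum_{j=1}^n a_{ij}(x_j-x_i),\qquad i\in\I.
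\end{equation}
Thus $\y=-L\x$, and an agent without neighbors does not move. The
system {\it solves a finite-time consensus problem} if, for every
solution, there are a time $t^*$ and a number $\kappa$ such that
$\x(t)=\kappa\one$ for all $t\geq t^*$. Throughout, we put
\[
\alpha_0=\max_i\alpha_i,\qquad \beta=1-\alpha_0>0 .
\]

{\it Remark:} The right side of \eqref{eq:sys} is continuous, so $\x$
and $\y$ are continuously differentiable in time. If $\x(t)$ is a
solution, then so are $-\x(t)$ and $\x(s+t)$ for fixed $s\geq 0$. All
statements below apply to every solution, and uniqueness is never
used.

\subsection{Basic Properties and Lemmas}

We use the following standard minimum principle twice.

\begin{lemma}\label{lem:min}
Let $f_1,\dots,f_n$ be continuous on $[0,T]$, with $f_i(0)\geq m$ for
all $i$. Suppose that $f_i$ has a nonnegative left derivative at $t$
whenever $f_i(t)=\min_j f_j(t)<m$. Then $f_i\geq m$ on $[0,T]$ for all
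$i$.
\end{lemma}
\begin{IEEEproof}
Otherwise, for small $\varepsilon>0$, the minimum of
$f_i(t)+\varepsilon t$ over $\I\times[0,T]$ is less than $m$. Let it
be attained at $(i,t)$. Then $f_i(t)=\min_jf_j(t)<m$, and so $t>0$.
The function $s\mapsto f_i(s)+\varepsilon s$ has a positive left
derivative at $t$. It is therefore smaller just before $t$, a
contradiction.
\end{IEEEproof}

The first application is the familiar fact that the states never leave
their initial range.

\begin{property}[cf.\ \cite{WX}]\label{prop:range}
For every initial state a solution of \eqref{eq:sys} exists, and every
solution extends to $[0,\infty)$. Along it, $\min_ix_i(t)$ is
nondecreasing and $\max_ix_i(t)$ is nonincreasing.
\end{property}
\begin{IEEEproof}
If $x_i(t)=\min_jx_j(t)$, then $y_i(t)\geq0$ and $\dot x_i(t)\geq0$.
Lemma~\ref{lem:min}, applied from an arbitrary starting time, shows
that the minimum is nondecreasing. Passing to $-\x$ gives the claim
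for the maximum. Solutions are thus bounded, and the existence and
extension theorems in the Appendix apply.
\end{IEEEproof}

\section{Main Results}

\subsection{Networks Under Protocol \eqref{eq:sys}}

We first bound the speeds. No assumption on the graph is needed here.

\begin{lemma}\label{lem:speed}
Every solution of \eqref{eq:sys} satisfies
\[
\beta t\,|u_i(t)|\leq D(\x(0))\qquad\text{for all }i\in\I,\ t\geq0.
\]
\end{lemma}
\begin{IEEEproof}
Let $m=\min_jx_j(0)$. We apply Lemma~\ref{lem:min}, on an arbitrary
interval $[0,T]$, to the continuous functions
\[
z_i(t)=x_i(t)-\beta t\,u_i(t),
\]
which satisfy $z_i(0)\geq m$. Suppose that $z_i(t)=\min_jz_j(t)<m$.
Since $x_i(t)\geq m$ by Property~\ref{prop:range}, we have $u_i(t)>0$,
and hence $y_i(t)>0$. Near $t$, therefore, $u_i=y_i^{\alpha_i}$ is
differentiable, with $\dot u_i=\alpha_iu_i\dot y_i/y_i$. Because
$\dot y_i=\sum_ja_{ij}(u_j-u_i)$, the minimality of $z_i(t)$ gives
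\[
0\leq\sum_{j=1}^n a_{ij}(z_j-z_i)=y_i-\beta t\,\dot y_i .
\]
Consequently, at time $t$,
\[
\dot z_i=(1-\beta)u_i-\beta t\,\dot u_i
=\left(\alpha_0-\alpha_i\frac{\beta t\,\dot y_i}{y_i}\right)u_i
\geq(\alpha_0-\alpha_i)u_i\geq0 .
\]
Lemma~\ref{lem:min} now yields $z_i(t)\geq m$ for all $i$ and $t$,
that is,
\begin{equation}\label{eq:onesided}
\beta t\,u_i(t)\leq x_i(t)-m .
\end{equation}
The right side is at most $D(\x(0))$ by Property~\ref{prop:range}. The
same bound for the solution $-\x$ completes the proof.
\end{IEEEproof}

The theorem of Wang and Xiao follows, together with a bound on the
convergence time.

\begin{theorem}\label{thm:main}
Suppose that $\G(\A)$ has a spanning tree. Then, for arbitrary
$\alpha_1,\dots,\alpha_n\in(0,1)$, system \eqref{eq:sys} solves a
finite-time consensus problem. With $d_0=D(\x(0))$ and $C$ as in
\eqref{eq:graph}, the states are equal and constant from the time
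\begin{equation}\label{eq:time}
t^*=\frac{\max_i\,(2C)^{\alpha_i}d_0^{\,1-\alpha_i}}{\beta\,(1-2^{-\beta})}
\end{equation}
onwards.
\end{theorem}
\begin{IEEEproof}
By Property~\ref{prop:range}, the diameter is nonincreasing, and $\x$
is constant once the diameter vanishes. It thus suffices to show that
$D(\x(t^*))=0$ when $d_0>0$.

{\it Step 1: Halving the diameter.} For $d>0$ let
\[
\tau(d)=\frac1\beta\max_i\,(2C)^{\alpha_i}d^{\,1-\alpha_i}.
\]
Suppose that $D(\x(s))\leq d$, and let $t=s+\tau(d)$.
Lemma~\ref{lem:speed}, applied from time $s$, gives for every $i$
\[
|y_i(t)|^{\alpha_i}=|u_i(t)|\leq\frac{d}{\beta\,\tau(d)}
\leq\left(\frac{d}{2C}\right)^{\alpha_i}.
\]
Hence $\|L\x(t)\|_\infty\leq d/(2C)$, and $D(\x(t))\leq d/2$ by
Lemma~\ref{lem:graph}.

{\it Step 2: Summing the times.} Since $1-\alpha_i\geq\beta$ for all
$i$, we have $\tau(2^{-k}d_0)\leq2^{-k\beta}\tau(d_0)$ for $k\geq0$.
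By Step 1, for every $N$ the diameter is at most $2^{-N}d_0$ at the
time
\[
\sum_{k=0}^{N-1}\tau(2^{-k}d_0)\leq\frac{\tau(d_0)}{1-2^{-\beta}}=t^* .
\]
Thus $D(\x(t^*))\leq2^{-N}d_0$ for every $N$, and $D(\x(t^*))=0$.
\end{IEEEproof}

\subsection{Performance Analysis}

The proof is complete, and the rest of the paper only discusses its
constants. The initial state enters \eqref{eq:time} through its
diameter alone, and the graph through $C$ alone. An admissible $C$ is
easy to compute. If $L^+$ is the Moore--Penrose inverse of $L$, then
$\bxi-L^+L\bxi\in\ker L=\spans(\one)$, so
\[
D(\bxi)=D(L^+L\bxi)\leq2\|L^+\|_\infty\|L\bxi\|_\infty ,
\]
where $\|L^+\|_\infty$ is the induced norm. One may therefore take
$C=2\|L^+\|_\infty$.

If $\A$ is symmetric, let $\lambda_2>0$ be the second smallest
eigenvalue of $L$. For $\bxi\perp\one$,
\[
D(\bxi)\leq\sqrt2\,\|\bxi\|_2\leq\frac{\sqrt2}{\lambda_2}\|L\bxi\|_2
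\leq\frac{\sqrt{2n}}{\lambda_2}\|L\bxi\|_\infty ,
\]
so $C=\sqrt{2n}/\lambda_2$ is admissible. As with the estimates in
\cite{WX}, the bound improves as the algebraic connectivity grows.

\section{Examples}

Both examples use a directed path. Let $a_{k+1,k}=1$ for $1\leq k<n$,
let all other weights vanish, let all exponents equal $\alpha$, and
let $\x(0)=[1,0,\dots,0]^T$.

\begin{example}[The constant in \eqref{eq:onesided} is sharp]
Put $p_k=(1-\alpha^{k-1})/\beta$, so that $p_1=0$ and
$p_{k+1}=1+\alpha p_k>p_k$. We claim that $x_k(t)\sim c_kt^{p_k}$ as
$t\to0^+$, with $c_k>0$. This holds for $x_1\equiv1$. If it holds for
$k$, then $x_{k+1}\geq0$ gives $u_{k+1}\leq x_k^\alpha$, and so
$x_{k+1}=O(t^{p_{k+1}})=o(x_k)$. Hence
$u_{k+1}\sim c_k^\alpha t^{p_{k+1}-1}$, and integration proves the
claim with $c_{k+1}=c_k^\alpha/p_{k+1}$. It follows that
\[
\lim_{t\to0^+}\frac{\beta t\,u_n(t)}{x_n(t)}=\beta p_n=1-\alpha^{n-1}.
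\]
Here $m=0$, so no constant larger than $\beta$ makes
\eqref{eq:onesided} valid for all graphs.
\end{example}

\begin{example}[The bound \eqref{eq:time} is not sharp]
For $n=2$, the gap $e=x_1-x_2$ satisfies $\dot e=-e^\alpha$ and
vanishes at time $1/\beta$. With $C=d_0=1$, the bound \eqref{eq:time}
exceeds this time by the factor $2^\alpha/(1-2^{-\beta})$. The factor
is $2+2\sqrt2$ for $\alpha=1/2$ and is of order $1/\beta$ as
$\alpha\to1$.
\end{example}

\section{Conclusion}

We have derived the main theorem of \cite{WX}, for arbitrary weights,
exponents and initial states, from a speed estimate that holds on
every directed graph. The spanning tree was used only to identify the
kernel of the Laplacian.

The separate results of \cite{WX} on a second protocol, in which a
power is applied on each edge, have not been considered here. Our
argument also requires a fixed topology, since it differentiates
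$L\x(t)$. It would be interesting to know whether a comparable speed
estimate is available in those settings.

\appendices
\section{}

{\it Existence and Extension Theorems (\cite{Hartman}, Chapter II,
Theorems 2.1 and 3.1):} Let $F:\R^n\to\R^n$ be continuous. For every
initial state, $\dot\x=F(\x)$ has a solution on some interval $[0,T]$
with $T>0$. Every solution extends to a maximal interval $[0,\omega)$,
and if it is bounded there, then $\omega=\infty$.

\end{document}
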